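\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\reg}{\q^*_{reg}}
\newcommand{\sing}{\q^*_{sing}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cf}{\mathcal F}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cd}{\mathcal D}
\newcommand{\cw}{\mathcal W}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
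\title{A criterion for the maximality of argument shift subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
Let $Q$ be a connected complex linear algebraic group with non-abelian Lie algebra $\q$, and let $\cz$ be the centre of the Poisson algebra $\cs=\cs(\q)$. By Mishchenko and Fomenko \cite{MF}, the shifts of the elements of $\cz$ in a direction $\xi\in\q^*$ generate a Poisson-commutative subalgebra $\cf_\xi\subset\cs$. Its transcendence degree cannot exceed $b=(\dim\q+l)/2$, where $l=\ind\q$. Let us call $\xi$ {\it good\/} if $\cf_\xi$ is a polynomial algebra of Krull dimension $b$ and lies in no larger Poisson-commutative subalgebra. The purpose of this article is to characterise the Lie algebras that have good elements.

Write $\reg$ for the set of $x\in\q^*$ with $\dim\q_x=l$, and $\sing$ for its complement. Consider the condition
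\begin{itemize}
\item[\sf (C1)] $\codim\sing\ge2$, and there are algebraically independent homogeneous $f_1,\dots,f_l\in\cz$ whose degrees add up to $b$.
\end{itemize}
Extending a result of Tarasov \cite{Ta}, Panyushev and Yakimova \cite{PY08} proved that every regular $\xi$ is good if (C1) holds and $\codim\sing\ge3$. They later found all $\BZ_2$-contractions with the latter property \cite{PY14}. Molev and Yakimova \cite{MY} obtained a version of the theorem for singular $\xi$, again with $\codim\sing\ge3$, and Joseph and Lamprou \cite{JL} treated certain truncated parabolic subalgebras directly. The general results depend on the Jacobian criterion of \cite{PPY}, which ceases to apply as soon as $\codim\sing=2$. As far as we know, no necessary and sufficient condition has been given.

To state ours, assume (C1) and put $\pi=(f_1,\dots,f_l):\q^*\to Y=\BC^l$. A {\it $2$-component\/} is an irreducible component of $\sing$ of codimension $2$, and a {\it cycle\/} is an integral linear combination of $2$-components. We attach to each cycle $Z$ its {\it weight\/} $\nu_Z$, an $l$-tuple of equivariant polynomial maps $\q^*\to\q$ that depends additively on $Z$ (Section~\ref{s:cycles}). Let $\cw$ be the finite set of irreducible subvarieties $W\subset Y$ of codimension $2$ with $\pi^{-1}(W)\subset\sing$. Each of them has a pull-back cycle $\pi^*W$. Finally, a $2$-component $S$ is {\it tame\/} if, for generic $s\in S$, we have $\dim\q_s=l+2$ and $\q_s$ does not act by scalars on the plane $\q^*/T_sS$.

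\begin{thm}\label{main}
The Lie algebra $\q$ has a good element if and only if it satisfies {\rm (C1)} and the following conditions:
\begin{itemize}
\item[\sf (C2)] the generic coadjoint orbits are simply connected;
\item[\sf (C3)] the fibres of $\pi$ are irreducible outside a subset of codimension $\ge2$ in $Y$;
\item[\sf (C4)] every cycle of weight zero is an integral combination of the cycles $\pi^*W$, $W\in\cw$, and each $\pi^*W$ has a tame component.
\end{itemize}
In this case the good elements are regular, and they include a dense open subset of $\q^*$. One may replace {\rm (C2)} by the condition that the generic stabilisers $Q_x$ are connected.
\end{thm}

\noindent
For an individual $\xi$ we prove the following.

\begin{thm}\label{main2}
Assume {\rm (C1)} and let $\xi\in\reg$.
\begin{itemize}
\item[\sf (i)] If {\rm (C2)} and {\rm (C3)} hold and $\langle\xi,\nu_Z\rangle\ne0$ for all effective cycles $Z\ne0$, then $\xi$ is good.
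\item[\sf (ii)] If $\langle\xi,\nu_S\rangle=0$ for some $2$-component $S$, then $\xi$ is not good.
\end{itemize}
\end{thm}

Thus the hypothesis on the degrees in \cite{PY08} is necessary for every $\q$. The hypothesis $\codim\sing\ge3$, which makes (C4) vacuous, is not: it fails for $\mathfrak{sl}_n\ltimes\BC^n$, where all regular elements are good. It is necessary for nilpotent Lie algebras and for $\BZ_2$-contractions. It can also happen that some regular elements are good and others are not. All this is shown in Section~\ref{s:appl}.

Our results have two limitations. Theorem~\ref{main2} decides every $\xi$ if there is at most one $2$-component, but in general it may leave some special $\xi$ undecided. Also, we give no criterion for maximality when $\cf_\xi$ is not polynomial, a case that does occur (Example~\ref{ex:nonpol}).

The main step is to show that the connected components of a generic fibre of $\q^*\to\operatorname{Spec}\cf_\xi$ are permuted by an abelian group. For this we use the factorisation method of Reyman and Semenov-Tian-Shansky \cite{RS}. The idea of comparing two points of a fibre by a torsor under the stabilisers comes from the theory of Hitchin systems \cite{DG,Ngo}. These arguments are analytic, which is why we work over $\BC$.

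{\sl Notation.} The coadjoint action is written $y{\cdot}x$, and $\dd_xf\in\q$ is the differential of $f$ at $x$. For $A\subset\cs$, $\dd_xA$ is the span of the $\dd_xf$ with $f\in A$. ``Generic'' refers to a dense Zariski open set, and ``very general'' to a countable intersection of such sets. A {\it meridian\/} of a hypersurface is a small loop around it at a generic point.

\section{The quotient map and the shift map}\label{s:prelim}

\noindent
The algebra $\cf_\xi$ is generated by the functions $f_t(x)=f(x+t\xi)$ with $f\in\cz$ and $t\in\BC$. It is equally generated by the homogeneous components of the polynomials $x\mapsto f(\xi+x)$. Since $\dd_xf\in\q_x$, we have
\begin{equation}\label{bracket}
\{f_t,G\}(x)=t\,\langle \dd_{x+t\xi}f{\cdot}\xi,\ \dd_xG\rangle
\end{equation}
for any rational function $G$. If $\trdeg\cf_\xi=b$, then $G$ commutes with $\cf_\xi$ if and only if it is algebraic over $\cf_\xi$. So maximality means that $\cf_\xi$ is algebraically closed in $\cs$, see \cite[2.1]{PY08}.

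Assume (C1) for the rest of this section. We need the following facts from \cite[Theorem~1.2]{Pa} and from \cite[Theorem~3.2(i)]{PY08} and its proof.

\begin{thm}\label{known}
We have $\cz=\BC[f_1,\dots,f_l]$, and $\pi$ is smooth precisely on $\reg$. For $\xi\in\reg$, the $b$ non-constant coefficients of the $f_i(x+t\xi)$ freely generate $\cf_\xi$. Their differentials are independent at $x$ whenever $x+\BC\xi\subset\reg$.
\end{thm}

A regular orbit is therefore open in its fibre, and an irreducible fibre of $\pi$ contains at most one regular orbit. As $Q$ is connected, $\BC(Y)$ is algebraically closed in $\BC(\q^*)$. Hence a generic fibre is a single regular orbit. By Verdier's theorem on generic local triviality \cite{Ve}, we can fix a dense open $Y^\circ\subset Y$ over which the fibres are regular orbits, $\pi$ is a topological fibre bundle, and the stabilisers $Q_x$ form a topological fibre bundle. We take $Y^\circ$ to be a cone for the natural $\BC^\times$-action.

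The set $Y\setminus\pi(\reg)$ is a closed cone of codimension $\ge2$, and $\cw$ consists of its components of codimension $2$. For $W\in\cw$, the set $\pi^{-1}(W)$ is a non-empty union of $2$-components.

Fix $\xi\in\reg$. Then $B=\operatorname{Spec}\cf_\xi$ is the affine space of $l$-tuples of polynomials $a(t)$ with $a_i(t)=f_i(\xi)t^{\deg f_i}+(\text{lower terms})$. The {\it shift map\/} is
\[
\Phi:\q^*\to B,\qquad \Phi(x)(t)=\pi(x+t\xi).
\]
It intertwines the {\it translations\/} $x\mapsto x+c\xi$ and $a(t)\mapsto a(t+c)$. By Theorem~\ref{known}, its critical set is $C_\xi=\sing+\BC\xi$.

Let $\cd=\{H=0\}$ be an irreducible hypersurface in $B$. We say that $\cd$ is {\it covered\/} if a component of $\Phi^{-1}(\cd)$ dominates it, and {\it critical\/} if $\Phi^{-1}(\cd)\subset C_\xi$. If $\cd$ is not critical, then it is covered by a component along which $H\circ\Phi$ has a simple zero. Put $K=\BC(B)$, and let $K'$ be its algebraic closure in $\BC(\q^*)$. The generic fibre of $\Phi$ is irreducible if and only if $K'=K$.

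\begin{lm}\label{two}
A regular $\xi$ is good if and only if $K'=K$ and all irreducible hypersurfaces in $B$ are covered.
\end{lm}
\begin{proof}
Let $\xi$ be good. An element of $K'$, multiplied by a suitable nonzero element of $\cf_\xi$, is integral over $\cf_\xi$ and so lies in $\cs$. Hence $K'=K$. If $\{H=0\}$ were not covered, some $G\in\cf_\xi$ prime to $H$ would vanish on its preimage. Then $G^N/H\in\cs\setminus\cf_\xi$ for large $N$, which is impossible.

Conversely, an element of $\cs\cap K'$ is a ratio of coprime $H_1,H_2\in\cf_\xi$. As $H_1$ vanishes on the preimage of $\{H_2=0\}$, and all hypersurfaces are covered, $H_2$ is constant.
\end{proof}

\begin{lm}\label{generic}
If one regular element is good, then a generic element is good.
\end{lm}
\begin{proof}
In each degree, the dimension of $\cf_\xi$ is constant on $\reg$, while that of its centraliser is upper semicontinuous. So a very general $\xi$ is good. By Lemma~\ref{two}, the good regular elements form a constructible set.
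\end{proof}

\section{Necessary conditions}\label{s:nec}

\noindent
We first make no assumption on $\q$. When $\cz$ is already known to be polynomial, the sum of the degrees is given by the sum rules of \cite{OV,JS}. Here the polynomiality of $\cz$ has to be proved.

\begin{prop}\label{nec1}
If $\xi$ is good, then $\xi$ is regular and {\rm (C1)} holds.
\end{prop}
\begin{proof}
Write $\cf=\cf_\xi$.

{\sl Step 1.} The linear part of $\cf$ is $\dd_\xi\cz\subset\q_\xi$. Let $F\subset\q$ be the sum of all $\dd_x\cz$ (compare the Frobenius semiradical of Ooms \cite[2.5]{Oo}). If $y\in\q$ and $y{\cdot}\xi\in F^\perp$, then $y$ commutes with $\cf$ by \eqref{bracket}, so $y\in\dd_\xi\cz$. In particular $\q_\xi=\dd_\xi\cz$. Hence $\xi$ is regular and $\trdeg\cz=l$. Moreover $F^\perp\subset\q_\xi^\perp=\q{\cdot}\xi$, and the same observation gives $F^\perp=0$.

The weight of a semi-invariant $p\in\cs$ vanishes on $\q_x$ whenever $p(x)\ne0$, and therefore on $F=\q$. So every semi-invariant lies in $\cz$.

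For generic $x$, the space $\dd_x\cf$ has dimension $b$ and lies in the space $L(x)$ of Lemma~\ref{JK}. By that lemma, $\dd_x\cf=L(x)$ and $x+\BC\xi\subset\reg$. Thus $\codim\sing\ge2$.

{\sl Step 2.} We claim that $\dim\dd_x\cz=l$ outside a subset of codimension $\ge2$. Otherwise this fails on a hypersurface $\{p=0\}$, where $p$ is an irreducible semi-invariant, so $p\in\cz$. Each rational invariant is a ratio of coprime elements of $\cz$. Hence the restriction of the valuation $\operatorname{ord}_p$ to $\BC(\q^*)^Q$ has residue field $\Frac(\cz/p\cz)$. By Abhyankar's inequality, this field has transcendence degree at least $l-1$. Choose $g_2,\dots,g_l\in\cz$ algebraically independent modulo $p$. Then $\dd p\wedge\dd g_2\wedge\dots\wedge\dd g_l\ne0$ at a generic point of $\{p=0\}$, a contradiction.

{\sl Step 3.} Let $u_1,\dots,u_b$ be homogeneous free generators of $\cf$, ordered by degree. The Pfaffians of order $\dim\q-l$ of the Poisson tensor are the coefficients of an $l$-form $\Omega$ on $\q^*$. They have degree $b-l$, and $\Omega_x$ spans $\bigwedge^l\q_x$ for regular $x$. For algebraically independent $g_1,\dots,g_l\in\cz$, we have $\Omega=\phi\,\dd g_1\wedge\dots\wedge\dd g_l$, with $\phi$ regular wherever the wedge product is nonzero. Since $g_i\in\cf$, we get a unique expansion
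\[
\Omega=\sum_{|I|=l}c_I\,\dd u_I .
\]
The ratios of the $c_I$ lie in $\Frac\cf$. By Step~2 the $c_I$ have no poles, so $c_I$ is a homogeneous polynomial of degree $b-\sum_{k\in I}\deg u_k$.

Take a generic $x$ and a basis $e_{i,m}$ ($1\le m\le\delta_i$) of $L(x)$ as in Lemma~\ref{JK}(i). For $f\in\cz$, the vector $\dd_{\xi+\tau x}f$ is a combination of the vectors $\sum_m\tau^{m-1}e_{i,m}$ with coefficients in $\BC[\tau]$. Its coefficient of $\tau^{j-1}$ is the differential at $x$ of the component of degree $j$ of $f(\xi+\,\cdot\,)$. Hence the span $L_j$ of the $\dd_xu_k$ with $\deg u_k\le j$ lies in the span of the $e_{i,m}$ with $m\le j$. It follows that
\[
\dim(\q_x\cap L_j)\le\#\{i\mid\delta_i\le j\}.
\]
Let $I$ be the set of indices at which the intersection of $\q_x$ with the flag defined by $\dd_xu_1,\dots,\dd_xu_b$ jumps. Then $c_I(x)\ne0$ and $\sum_{k\in I}\deg u_k\ge\sum\delta_i=b$. So $c_I$ is a nonzero constant and $\sum_{k\in I}\deg u_k=b$. Rescale $\Omega$ so that $c_I=1$. Then all $c_J$ lie in $\cs\cap\Frac\cf=\cf$.

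{\sl Step 4.} By Cramer's rule, for $k\notin I$ and suitable signs, the derivation
\[
\theta_k=\partial/\partial u_k+\sum_{i\in I}\pm c_{(I\setminus i)\cup k}\,\partial/\partial u_i
\]
of $\cf$ kills $\cz$. These derivations commute, because their commutators kill $\cz$ and all $u_k$ with $k\notin I$. They have negative degree, so they are locally nilpotent, and $\theta_ku_{k'}=\delta_{kk'}$ for $k'\notin I$. Their common kernel is therefore isomorphic, as a graded algebra, to $\BC[u_i\mid i\in I]$. It contains $\cz$ and is algebraic over it, hence it equals $\cz$. This proves (C1).
\end{proof}

\begin{prop}\label{nec2}
If $\q$ has a good element, then {\rm (C2)} and {\rm (C3)} hold.
\end{prop}
\begin{proof}
By Lemma~\ref{generic}, there is a good $\xi$ with $\pi(\xi)\in Y^\circ$. The generic fibre of $\Phi$ is irreducible.

(C2). Let $w\in Y^\circ$ be generic, $O=\pi^{-1}(w)$, and $B_w=\{a\in B\mid a(0)=w\}$. The map $\Phi:O\to B_w$ is a fibre bundle with connected fibres over a dense open subset of the affine space $B_w$. The fundamental group of that subset is normally generated by meridians. Hence $\pi_1(O)$ is normally generated by loops in sets $\Phi^{-1}(U)$, where the $U$ are arbitrarily small balls around finitely many points of $B_w$. It suffices to show that $\Phi^{-1}(U)\hookrightarrow O$ is null-homotopic for small $U$.

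The curve $u\mapsto\pi((1-u)x+u\xi)$ depends only on $\Phi(x)$. It meets $Y\setminus Y^\circ$ for finitely many $u\in\BC$, different from $0$ and $1$. If $U$ is small, one path $u(\theta)$ from $0$ to $1$ avoids these values for all $\Phi(x)\in U$. So $(1-u(\theta))x+u(\theta)\xi$ is a homotopy from the inclusion to the constant map $\xi$, and it covers a map $U\times[0,1]\to Y^\circ$. Trivialise the pull-back of $\pi$ to $U\times[0,1]$. We obtain a homotopy within $O$ from the inclusion to a map that factors through $U$, as required.

(C3). Let $\Delta$ be a component of $Y\setminus Y^\circ$ of codimension one, and let $B_\Delta=\{a\mid a(0)\in\Delta\}$. Since $\pi(\xi)\notin\Delta$, every point of $B$ has a translate in $B_\Delta$. The points of $B$ with irreducible fibre form a dense constructible set, stable under translations. By a dimension count, this set contains a dense open subset of $B_\Delta$. Likewise, each component $E$ of $\pi^{-1}(\Delta)$ satisfies $E+\BC\xi=\q^*$ and so dominates $B_\Delta$. Hence $\pi^{-1}(\Delta)$ is irreducible, and $\BC(B_\Delta)$ is algebraically closed in its function field. As $B_\Delta\simeq\Delta\times\BC^{b-l}$, the same holds for $\BC(\Delta)$. So the generic fibre of $\pi$ over $\Delta$ is irreducible.
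\end{proof}

\section{Cycles and their weights}\label{s:cycles}

\noindent
Assume (C1). For a $2$-component $S$, the pairs $(x,\xi)$ such that $\alpha x+\beta\xi\in S$ for some $(\alpha,\beta)\ne0$ form an irreducible hypersurface in $\q^*\times\q^*$. Its equation $h_S$ is the Chow form of $S$. It is a bihomogeneous semi-invariant of $Q$, and $h_S(x+t\xi,\xi)=h_S(x,\xi)$. For regular $\xi$, the zero set of $h_S(\,\cdot\,,\xi)$ is $S+\BC\xi$. These are all the irreducible hypersurfaces contained in $C_\xi$.

\begin{lm}\label{weight}
For $f\in\cz$, there is a unique polynomial map $\nu_{S,f}:\q^*\to\q$ such that
\[
\frac{\dd}{\dd\epsilon}\,h_S(x+\epsilon\,\dd_xf{\cdot}\xi,\ \xi)\Big|_{\epsilon=0}=\langle\xi,\nu_{S,f}(x)\rangle\,h_S(x,\xi).
\]
It is $Q$-equivariant.
\end{lm}
\begin{proof}
At a generic zero of $h_S$ we have $s=x+t\xi\in S$ with $t\ne0$. Put $y=\dd_xf$, so that $y{\cdot}s=t\,y{\cdot}\xi$. The curve $\epsilon\mapsto(\exp(\epsilon y/t)s-t\xi,\ \xi)$ lies in $\{h_S=0\}$ and has tangent vector $(y{\cdot}\xi,0)$. So the left-hand side is divisible by $h_S$. The quotient is $Q$-invariant and linear in $\xi$.
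\end{proof}

For a cycle $Z=\sum m_SS$, put $h_Z=\prod h_S^{m_S}$ and $\nu_{Z,f}=\sum m_S\nu_{S,f}$. The {\it weight\/} of $Z$ is $\nu_Z=(\nu_{Z,f_1},\dots,\nu_{Z,f_l})$. For regular $\xi$ and $h=h_Z(\,\cdot\,,\xi)$, Eq.~\eqref{bracket} gives $\{f_t,h\}(x)=t\langle\xi,\nu_{Z,f}(x+t\xi)\rangle h(x)$. Therefore
\begin{equation}\label{crit}
h_Z(\,\cdot\,,\xi)\in K'\quad\Longleftrightarrow\quad\langle\xi,\nu_Z\rangle=0 .
\end{equation}

Let $W\subset Y$ be an irreducible cone of codimension $2$. In the space of $l$-tuples of binary forms of degrees $\deg f_i$, the tuples that take a value in $W$ at some $(\alpha,\beta)\ne0$ form an irreducible hypersurface $\{H_W=0\}$. We regard $B$ as an affine subspace of this space. If $\pi(\xi)\notin W$, then $H_W$ cuts out in $B$ the irreducible hypersurface
\[
\cd_W=\{a\mid a(t)\in W\text{ for some }t\in\BC\}.
\]
For $W\in\cw$, we define the effective cycle $\pi^*W$, with support $\pi^{-1}(W)$, by the identity
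\[
H_W\bigl(\pi(\alpha x+\beta\xi)\bigr)=\mathrm{const}\cdot h_{\pi^*W}(x,\xi).
\]

In the rest of this section $\xi$ is very general. We may then assume that $\pi(\xi)\in Y^\circ$ and that $\langle\xi,\nu_Z\rangle=0$ only if $\nu_Z=0$. We may also assume that the $h_S(\,\cdot\,,\xi)$ are pairwise coprime, and that they and the restrictions $H_W|_B$ ($W\in\cw$) are square-free, hence irreducible.

\begin{lm}\label{tame}
A $2$-component $S$ is tame if and only if $\Phi(S+\BC\xi)$ has dimension $b-1$.
\end{lm}
\begin{proof}
Let $s\in S$ be generic, and let $N=(T_sS)^\perp$, a two-dimensional ideal of $\q_s$. The only singular point of $s+\BC\xi$ is $s$. We have $T_sS+\BC\xi=y^\perp$, where $y$ spans $N\cap\xi^\perp$ and is thus a generic vector of $N$. Moreover $\dd_s\cf_\xi=L(s)$. Hence
\[
\dim\Phi(S+\BC\xi)=\dim L(s)-\dim(L(s)\cap\BC y).
\]
By Lemma~\ref{JK}, this equals $b-1$ if and only if $\dim\q_s=l+2$ and $\langle\xi,[y,\q_s]\rangle\ne0$. The last condition says that $[y,\q_s]\not\subset\BC y$.
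\end{proof}

\begin{lm}\label{critical}
Assume {\rm (C3)}. If $S+\BC\xi$ dominates a critical hypersurface $\cd$, then $W=\overline{\pi(S)}$ belongs to $\cw$, and $\cd=\cd_W$.
\end{lm}
\begin{proof}
A generic $a\in\cd$ meets $W$, so $\codim W\le2$. If $\codim W=2$, then $\cd=\cd_W$. A regular point $x\in\pi^{-1}(W)$ would lie outside $C_\xi$, since $\xi$ is generic, although $\Phi(x)\in\cd_W$. Hence $W\in\cw$.

Suppose that $W=\{p=0\}$ is a hypersurface, and put $P=p\circ\pi$. Every component of $\{P=0\}$ meets $\reg$, so it is reduced and dominates $W$. By (C3), $P$ is irreducible. At a generic $s\in S$, the map $\dd_s\pi$ is not onto, and its image contains $T_{\pi(s)}W$. So $\dd_sP=0$. It follows that $p$ involves a coordinate $w_i$ with $\deg f_i\ge2$. In particular $\deg P\ge2$.

Let $W^\circ\subset W$ be the open subset where $\partial p/\partial w_i\ne0$, and set
\[
T=\{a\in B\mid a(0)\in W^\circ,\ (p\circ a)'(0)=0\}.
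\]
Since $a_i'(0)$ is a free coordinate on $B$, the variety $T$ is irreducible of dimension $b-2$. It contains a dense subset of $\Phi(S)$, and the translates of $\Phi(S)$ are dense in $\cd$. Hence $T\subset\cd$. We obtain a contradiction by finding $x\notin C_\xi$ with $\Phi(x)\in T$.

Consider the pairs $(x,\eta)$ with $x\in\reg\cap\pi^{-1}(W^\circ)$ and $\langle\eta,\dd_xP\rangle=0$. They form an irreducible variety. It dominates $\q^*$ via $\eta$, because $\{P=0\}$ is not a hyperplane. So it is enough to show that $x\notin\sing+\BC\eta$ for a generic pair. If not, the tangent hyperplane to $\{P=0\}$ at a generic $x$ lies in $\sing+\BC x$, and therefore contains a fixed $2$-component $S'$. As this hyperplane varies, $S'$ is a linear subspace. The derivatives of $P$ along $S'$ vanish on $\{P=0\}$, hence identically. Thus $P$ is a binary form, which is impossible for an irreducible polynomial of degree $\ge2$.
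\end{proof}

\section{The monodromy of the shift map}\label{s:mon}

\noindent
In this section we assume (C1), (C3), and that the generic stabilisers $Q_x$ are connected. The last condition follows from (C2). The element $\xi\in\reg$ is arbitrary.

Let $\rho:B'\to B$ be the normalisation of $B$ in $K'$, so that $\Phi=\rho\circ\Phi'$. Put $B^\circ=\{a\mid a(0)\in Y^\circ\}$. Choose a dense open $B^*\subset B^\circ$ over which $\rho$ is \'etale and $\Phi'$ is smooth and surjective with connected fibres. By (C3), we may also require $\pi^{-1}(a(t))$ to be irreducible for all $a\in B^*$ and $t\in\BC$.

Let $\tilde Y\to Y^\circ$ be the universal covering. Write $\tilde X\to\tilde B'\to\tilde B$ for the pull-back of $\Phi^{-1}(B^*)\to\rho^{-1}(B^*)\to B^*$ to $\tilde Y$. These three manifolds are connected, because $\pi$ has connected fibres over $Y^\circ$.

\begin{prop}\label{abelian}
The covering $\tilde B'\to\tilde B$ is Galois, and its group is abelian.
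\end{prop}
\begin{proof}
{\sl Step 1.} If $\pi(x)\in Y^\circ$, then $Q_x$ is connected and its Lie algebra is abelian, with basis $\dd_xf_1,\dots,\dd_xf_l$. So
\[
\varepsilon_x:\BC^l\to Q_x,\qquad\varepsilon_x(c)=\exp\Bigl(\sum c_i\,\dd_xf_i\Bigr),
\]
is the universal covering homomorphism. As $\varepsilon_{gx}=g\varepsilon_xg^{-1}$, its kernel depends only on $\pi(x)$. By the choice of $Y^\circ$, these kernels form a local system. Let $\Lambda$ be the group of its sections over $\tilde Y$; they are holomorphic maps $\tilde Y\to\BC^l$.

Let $\Gamma$ be the additive group of pairs $\gamma=(\lambda,c)$, where $\lambda\in\Lambda$ and $c$ is a germ of a holomorphic $\BC^l$-valued function on a punctured neighbourhood of $t=0$. For $x\in\tilde X$ and small $t\ne0$, put
\[
j_{\gamma,x}(t)=\varepsilon_{x+t\xi}\Bigl(c(t)+\frac{\log t}{2\pi\sqrt{-1}}\,\lambda\bigl(\pi(x+t\xi)\bigr)\Bigr)\in Q_{x+t\xi},
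\]
where $\pi(x+t\xi)$ is lifted to $\tilde Y$ by continuity. This is single-valued and holomorphic. By Lemma~\ref{birkhoff}, there is a factorisation $j_{\gamma,x}=g_+^{-1}g_-$ for $x$ outside a closed analytic subset $E_\gamma\subset\tilde X$. The functions $g_\pm(t)(x+t\xi)$ then glue to an entire function of the form $t\xi+O(1)$. Hence
\[
g_\pm(t)(x+t\xi)=\psi_\gamma(x)+t\xi
\]
for a holomorphic map $\psi_\gamma:\tilde X\setminus E_\gamma\to\tilde X$ over $\tilde B$.

If $x'=\psi_\gamma(x)$, then $j_{\gamma',x'}=g_+j_{\gamma',x}g_+^{-1}$. So a factorisation $j_{\gamma',x'}=(g'_+)^{-1}g'_-$ yields $j_{\gamma+\gamma',x}=(g'_+g_+)^{-1}(g'_-g_-)$. Thus
\begin{equation}\label{compose}
\psi_{\gamma'}\circ\psi_\gamma=\psi_{\gamma+\gamma'}
\end{equation}
wherever the left-hand side is defined. Also $j_{-\gamma,x'}=g_+g_-^{-1}$, so $\psi_{-\gamma}$ inverts $\psi_\gamma$, and $\psi_\gamma$ is open.

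{\sl Step 2.} Let $x,x'\in\tilde X$ have the same image in $\tilde B$. We claim that $x'=\psi_\gamma(x)$ for some $\gamma$.

Let $\mathcal T$ be the sheaf on $\BP^1$ of holomorphic maps $g$ to $Q$ such that $g(t)(x+t\xi)=x'+t\xi$ for $t\ne\infty$, and $g(\infty)=1$. Let $\mathcal J$ be the same sheaf with $x$ in place of $x'$. For every $t\in\BC$, the points $x+t\xi$ and $x'+t\xi$ are regular and lie in one irreducible fibre of $\pi$, so they are conjugate. The map
\[
Q\times\reg\to\reg\times_Y\reg,\qquad(g,v)\mapsto(v,gv),
\]
is a submersion. Hence the stalks of $\mathcal T$ are non-empty; at $\infty$, use the points $\xi+x/t$ and $\xi+x'/t$. So $\mathcal T$ is a torsor under $\mathcal J$.

We have $\pi(x+t\xi)\in Y^\circ$ for $t$ outside a finite set $\Sigma\ni\infty$. In particular, $\mathcal J$ is commutative. Let $\mathcal E$ be the locally free sheaf of holomorphic $\q$-valued functions $y$ with $y(t)\in\q_{x+t\xi}$ and $y(\infty)=0$. The cokernel of $\exp:\mathcal E\to\mathcal J$ is supported on $\Sigma$, and the kernel is locally constant outside $\Sigma$. On $\BP^1\setminus\{0\}\simeq\BC$, we have $H^1(\mathcal E)=0$, and $H^2(\ker\exp)=0$ by Lemma~\ref{H2}. Therefore $H^1(\BP^1\setminus\{0\},\mathcal J)=0$.

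Thus $\mathcal T$ has a section $g_-$ over $\BP^1\setminus\{0\}$. Choose also a section $g_+$ near $0$. Then $j=g_+^{-1}g_-$ takes values in $Q_{x+t\xi}$. Its logarithm with respect to $\varepsilon_{x+t\xi}$ changes by an element of $\Lambda$ when $t$ goes round $0$. So $j=j_{\gamma,x}$ for some $\gamma$, and $x'=\psi_\gamma(x)$.

{\sl Step 3.} Suppose that $E_\gamma\ne\tilde X$. The maps $\pi_1(\tilde X\setminus E_\gamma)\to\pi_1(\tilde X)\to\pi_1(\tilde B')$ are onto, and $\Phi'\circ\psi_\gamma$ is a lift of $\Phi$. By the lifting criterion for coverings, there is a deck transformation $\tau_\gamma$ with $\tau_\gamma\circ\Phi'=\Phi'\circ\psi_\gamma$. The $\tau_\gamma$ act transitively on the fibres by Step~2. They commute by \eqref{compose}, whose left-hand side is defined on a non-empty open set.
\end{proof}

\begin{cl}\label{cor}
{\sf (i)} If $B$ contains no critical hypersurface, then $\xi$ is good.

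{\sf (ii)} If $\pi(\xi)\in Y^\circ$, then $K'/K$ is an abelian Galois extension.
\end{cl}
\begin{proof}
A meridian of a hypersurface that meets $B^\circ$ lifts to a loop in $\tilde B$.

(i) Near a generic point of such a hypersurface, $\Phi$ has a holomorphic section. So the meridian fixes one sheet of $\rho$, and by Proposition~\ref{abelian} it fixes all of them. By purity of the branch locus, $\rho$ is \'etale over $B^\circ\simeq Y^\circ\times\BC^{b-l}$. It therefore comes from a finite covering of $Y^\circ$. That covering is trivial, since $\BC(Y)$ is algebraically closed in $\BC(\q^*)$. Thus $K'=K$, and Lemma~\ref{two} applies.

(ii) Each component of the branch locus of $\rho$ is stable under translations, and every $a\in B$ has a translate in $B^\circ$. So all these components meet $B^\circ$. As $B$ is simply connected, their meridians normally generate the monodromy group of $\rho$. They lie in the normal subgroup $\pi_1(\tilde B)$ of $\pi_1(B^*)$. Hence the monodromy group is abelian.
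\end{proof}

\section{Maximal commutative subalgebras of $\cs(\q)$}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) If $\{H=0\}$ is critical, then a power of $H\circ\Phi$ is proportional to $h_Z(\,\cdot\,,\xi)$ for an effective cycle $Z\ne0$. Then $\langle\xi,\nu_Z\rangle=0$ by \eqref{crit}. So there are no critical hypersurfaces, and Corollary~\ref{cor}(i) applies.

(ii) Let $p$ be the irreducible equation of $S+\BC\xi$. By \eqref{crit}, $p\in K'$. If $\xi$ is good, then $p=H\circ\Phi$ for an irreducible $H$, and $\{p=0\}$ dominates $\{H=0\}$ by Lemma~\ref{two}. Hence $\Phi$ is smooth at a generic point of $\{p=0\}$. This contradicts $S+\BC\xi\subset C_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\q$ has a good element. It is regular, and (C1)--(C3) hold, by Propositions~\ref{nec1} and~\ref{nec2}. By Lemma~\ref{generic}, a generic element is good. To prove (C4), take a very general good $\xi$.

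Let $\nu_Z=0$. Then $h_Z(\,\cdot\,,\xi)\in K'=K$, so
\[
h_Z(\,\cdot\,,\xi)=\mathrm{const}\cdot\prod H_j^{m_j}\circ\Phi
\]
with pairwise coprime irreducible $H_j$ and $m_j\ne0$. A component of $\{H_j\circ\Phi=0\}$ that dominates $\{H_j=0\}$ is not contained in $\{H_i\circ\Phi=0\}$ for $i\ne j$. So it occurs in the divisor of $h_Z(\,\cdot\,,\xi)$ and has the form $S+\BC\xi$. It follows that $\{H_j=0\}$ is critical. Such a component exists by Lemma~\ref{two}. By Lemma~\ref{critical}, $H_j$ is proportional to $H_{W_j}|_B$ for some $W_j\in\cw$. Hence $Z=\sum m_j\pi^*W_j$.

Next, for $W\in\cw$, the hypersurface $\cd_W$ is dominated by $S+\BC\xi$ for some component $S$ of $\pi^{-1}(W)$. By Lemma~\ref{tame}, $S$ is tame. This proves (C4).

Conversely, assume (C1), (C3), (C4), and that the generic stabilisers are connected. Let $\xi$ be very general. We check the two conditions of Lemma~\ref{two}.

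By Corollary~\ref{cor}(ii) and Kummer theory, $K'$ is generated over $K$ by elements $g$ such that $g^m=\prod H_j^{m_j}\circ\Phi$, with pairwise coprime irreducible $H_j$ and $0<m_j<m$. If $\{H_j=0\}$ were not critical, $g^m$ would have order exactly $m_j$ along some hypersurface, which is impossible. So $g$ is proportional to $h_Z(\,\cdot\,,\xi)$ for a cycle $Z$, and $\nu_Z=0$ by \eqref{crit}. By (C4), $g$ is proportional to a product of powers of the functions $H_W\circ\Phi$. Hence $K'=K$.

Suppose that an irreducible hypersurface $\{H=0\}$ is not covered. Then it is critical, so $H\circ\Phi$ is proportional to $h_Z(\,\cdot\,,\xi)$ with $\nu_Z=0$. By (C4), $\{H=0\}=\cd_W$ for some $W\in\cw$. But $\pi^*W$ has a tame component $S$, and $S+\BC\xi$ dominates $\cd_W$ by Lemma~\ref{tame}. This contradiction shows that $\xi$ is good.
\end{proof}

In the following situation the weights need not be computed. The hypothesis $\cw=\varnothing$ holds, for instance, if $\pi^{-1}(0)$ contains a regular element.

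\begin{cl}\label{alltame}
Assume {\rm (C1)--(C3)}. If $\cw=\varnothing$ and all $2$-components are tame, then a generic $\xi$ is good.
\end{cl}
\begin{proof}
Let $\xi$ be very general. The preimage of a critical hypersurface has a component $S+\BC\xi$, which dominates it by Lemma~\ref{tame}. This contradicts Lemma~\ref{critical}. Now use Corollary~\ref{cor}(i) and Lemma~\ref{generic}.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Lie algebras for which codimension three is necessary}

\begin{prop}
Let $\q$ be nilpotent, or a $\BZ_2$-contraction of a semisimple Lie algebra. Then $\xi$ is good if and only if $\xi$ is regular, {\rm (C1)} holds, and $\codim\sing\ge3$.
\end{prop}
\begin{proof}
The ``if'' part is the theorem of \cite{PY08}. By Proposition~\ref{nec1}, it remains to exclude $2$-components when (C1) holds and a good element exists.

Let $\q$ be nilpotent, and take $Q$ unipotent. By Theorem~\ref{main2}(ii), it suffices to show that $\nu_S=0$ for every $2$-component $S$. Let $(x,\xi)$ be generic, $f\in\cz$, and $y(t)=\dd_{x+t\xi}f$. By induction along a central series,
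\[
\exp(s\,y(t)/t)=g_+^{-1}g_-,\qquad g_\pm\in Q(\BC[s,t^{\pm1}]),\quad g_-|_{t=\infty}=1 .
\]
As in Section~\ref{s:mon}, $g_\pm(x+t\xi)=x_s+t\xi$ for a polynomial curve $x_s$ with $x_0=x$. All the lines $x_s+\BC\xi$ lie in $\reg$. So the polynomial $h_S(x_s,\xi)$ in $s$ has no zeros, and is constant. Since $g_-=1+s\,y(0)/t+O(s^2)$, the velocity of $x_s$ at $s=0$ is $\dd_xf{\cdot}\xi$. Hence $\nu_{S,f}=0$.

Let $\q=\g_0\ltimes\g_1$ be a $\BZ_2$-contraction with a $2$-component. By \cite{PY14}, the Satake diagram has a white node with no arrow and no black neighbour. A generic coadjoint orbit fibres over $G_0{\cdot}v\simeq G_0/M$, where $v\in\g_1$ is generic. The fibre is an affine bundle over a coadjoint orbit of $M$. It is connected, because $M$ is generated by $M^\circ$ and elements that centralise $M^\circ$ \cite{KR}. The space $G_0/M$ is homotopy equivalent to the flag manifold of the corresponding real form, whose Bruhat cells form a basis of the homology modulo $2$ \cite{DKV}. The node above gives a cell of dimension one. So (C2) fails.
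\end{proof}

\subsection{Examples}

\begin{ex}
Let $\q=\mathfrak{sl}_n\ltimes(\BC^n)^*$, $n\ge2$. We show that every regular $\xi$ is good, although $\codim\sing=2$.

Here $\q^*$ consists of the pairs $(A,v)$ with $A\in\mathfrak{gl}_n/\BC I$ and $v\in\BC^n$, and the radical acts by $A\mapsto A+v\otimes\phi$. Let $U$ be the span of all $A^kv$. Using the radical, one can give $A|_U$ any characteristic polynomial, and thereby obtain an $A$-stable complement $U'$ to $U$. This leads to the following description. The polynomial $f=\det(v,Av,\dots,A^{n-1}v)$ is an invariant of degree $n(n+1)/2$. Each fibre $f=c\ne0$ is one orbit, isomorphic to $SL_n\times\BC^{n-1}$. The pairs with $\dim U=n-1$ form one orbit, which is dense in $\{f=0\}$. So $l=1$, $\cw=\varnothing$, and (C1)--(C3) hold.

The remaining pairs form an irreducible variety $S=\sing$ of codimension $2$. Generic orbits in $S$ are classified by the squared difference of the two eigenvalues of $A$ on $\BC^n/U$. Hence $\dim\q_s=3$ for generic $s\in S$. Choose $s$ in its orbit so that $U'$ exists. Then a maximal torus of $SL(U')$ fixes $s$, and $\q^*/T_sS\simeq U'$ as a module over it. So $S$ is tame.

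By Corollary~\ref{alltame} and Theorem~\ref{main2}(ii), $\nu_S\ne0$. The values of $\nu_S$ span a nonzero ideal, and every nonzero ideal of $\q$ contains the radical. A regular $\xi$ does not vanish on the radical, so Theorem~\ref{main2}(i) applies.
\end{ex}

\begin{ex}
The word ``generic'' cannot be replaced by ``regular'' in Lemma~\ref{generic}. Let $\q$ have basis $h,x_1,x_2,y_1,y_2,z$ and nonzero brackets
\begin{gather*}
[h,x_1]=x_1,\quad[h,y_1]=-y_1,\quad[h,x_2]=-2x_2,\quad[h,y_2]=2y_2,\\
[x_1,y_1]=[x_2,y_2]=z,\quad[y_1,y_2]=x_1 .
\end{gather*}
Then $l=2$ and $\sing=\{z=x_1=0\}$. Condition (C1) holds with the invariants $z$ and $f=z^2h+z(x_1y_1-2x_2y_2)-x_1^2x_2$.

For $\xi=z^*$ we get $\cf_\xi=\BC[z,\,h,\,x_1y_1-2x_2y_2,\,x_1^2x_2]$. The subspace $\{x_1=1,\ y_2=0\}$ is a section of $\Phi$, so $\xi$ is good by Lemma~\ref{two}. For the regular element $\xi=x_1^*$ we get $\cf_\xi=\BC[z,x_2,G,f]$ with $G=zy_1-2x_1x_2$. Here $(G^2+4x_2f)/z\in\cs\setminus\cf_\xi$, so $\xi$ is not good.
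\end{ex}

\begin{ex}\label{ex:nonpol}
The algebra $\cf_\xi$ can be maximal and of dimension $b$ without being polynomial. Let $E=\BC^7$ and $\q=\bigwedge^3E\oplus\bigwedge^6E$, with the exterior product as the bracket. Identify $\q^*$ with the set of pairs $(u,z)\in\bigwedge^4E\oplus E$. The orbits are the sets $(u+z\wedge\bigwedge^3E,\ z)$. So $l=22$, $b=32$, and the coordinates of $z$ and $z\wedge u$ are invariants.

Write $E=E'\oplus\BC e$, $z=z'+z_0e$, and $u=u'+e\wedge u''$. For $\xi=(0,e)$, the algebra $\cf_\xi$ contains $R=\BC[z_0,u']\otimes\BC[X]$, where $X\subset E'\oplus\bigwedge^4E'$ is the closure of the set of pairs $(z',z'\wedge u'')$. Since $\dim X=16$, we have $\dim R=32$.

We have $X=GL(E'){\cdot}M$ with $M=\BC e'\oplus(e'\wedge\bigwedge^3E')$, and the stabiliser of the line $\BC e'\subset E'$ acts completely reducibly on $M$. By Kempf's theorem \cite[Theorem~0]{Ke}, this implies that $X$ is normal. The subset $\{z'=0\}$ of $X$ has codimension $\ge2$, because it consists of degenerate elements of $\bigwedge^4E'\simeq\bigwedge^2(E')^*$. Over its complement, $(z',u'')\mapsto(z',z'\wedge u'')$ is an affine bundle. Hence $R$ is algebraically closed in $\cs$, and $\cf_\xi=R$ is maximal. But the cone $X$ spans a space of dimension $21$, so it is singular.
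\end{ex}

\begin{rmk}
It is suggested in \cite[Section~3]{PY08} that $\Phi$ is flat under the hypotheses of that paper. Moreau \cite{Mo} proved this for reductive $\q$, but it is false in general. The Takiff algebra $\mathfrak{sl}_2\ltimes\mathfrak{sl}_2$ satisfies those hypotheses, and its invariants are the scalar products $(x,x)$ and $(x,x')$, where $x,x'\in\mathfrak{sl}_2$. Take $\xi=(e,0)$ with $e\ne0$ nilpotent. Then the fibre of $\Phi$ through $0$ is $\BC e\times e^\perp$, which has dimension $3$ instead of $2$.
\end{rmk}

\appendix
\section{Some facts on pencils, loops and sheaves}

\noindent
We collect three standard facts in the form used above. For $\xi\in\reg$ and $x\in\q^*$, let $L(x)$ be the sum of the spaces $\q_{x+t\xi}$ over all $t$ with $x+t\xi\in\reg$. Put $\hat x=\langle x,[\ ,\ ]\rangle$.

\begin{lm}\label{JK}
{\sf (i)} We have $\dim L(x)\le b$, with equality if and only if $x+\BC\xi\subset\reg$. In that case $L(x)$ has a basis $e_{i,m}$ $(1\le i\le l$, $1\le m\le\delta_i)$ such that the vectors $\sum_m\tau^{m-1}e_{i,m}$ form a basis of $\q_{\xi+\tau x}$ for each $\tau\in\BC$, and the $e_{i,\delta_i}$ form a basis of $\q_x$.

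{\sf (ii)} Let $x$ be the only singular point of $x+\BC\xi$. Then $\dim L(x)=b-1$ if and only if $\dim\q_x=l+2$ and $\hat\xi|_{\q_x}\ne0$. In that case $L(x)\cap\q_x$ is the kernel of $\hat\xi|_{\q_x}$.
\end{lm}
\begin{proof}
Put the pair $(\hat x,\hat\xi)$ in Jordan--Kronecker form \cite{Th}, as in \cite{Bo} and \cite[Section~1]{PY20}. There are $l$ Kronecker blocks, of sizes $2\delta_i-1$, and the $i$-th one contributes the vectors $e_{i,m}$ to $L(x)$. The Jordan blocks occur at the singular points of the line and contribute nothing. So $b-\dim L(x)$ is half of their total size. In (ii), each Jordan block adds a plane to $\q_x$, and $\hat\xi$ is nonzero on that plane exactly when the block has size $2$.
\end{proof}

\begin{lm}\label{birkhoff}
Let $j_x(t)\in Q$ depend holomorphically on $t$, $0<|t|<\epsilon$, and on a point $x$ of a complex manifold. Consider factorisations $j_x=g_+^{-1}g_-$ in $Q$, where $g_+$ is holomorphic for $|t|<\epsilon$, $g_-$ is holomorphic on $\BP^1\setminus\{0\}$, and $g_-(\infty)=1$. The set of $x$ with no such factorisation is closed and analytic. On its complement, $g_\pm$ are unique and depend holomorphically on $x$.
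\end{lm}
\begin{proof}
For $Q=GL_N$, the loop $j_x$ defines a vector bundle $\mathcal V_x$ on $\BP^1$, and a factorisation is a trivialisation normalised at $\infty$. It exists if and only if $\mathcal V_x(-1)$ has no cohomology. So the assertion follows from Grauert's semicontinuity and base change theorems.

In general, Chevalley's theorem lets us embed $Q$ in $GL_N\times\BC^\times$ as the stabiliser of a vector $v$ in some representation. For a factorisation in the larger group, $g_+v=g_-v$ is holomorphic on $\BP^1$, hence equal to $v$. So $g_\pm$ take values in $Q$.
\end{proof}

\begin{lm}\label{H2}
If a sheaf $\mathcal L$ of abelian groups on $\BC$ is locally constant outside a finite set $\Sigma$, then $H^2(\BC,\mathcal L)=0$.
\end{lm}
\begin{proof}
Cover $\BC$ by parallel open strips and half-planes, with no triple intersections and with at most one point of $\Sigma$ in each. These sets and their intersections are discs with at most one such point, so $\mathcal L$ is acyclic on them. The \v Cech complex vanishes in degree $2$.
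\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} A.V.~Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, {\it Math. USSR-Izv.} {\bf 38} (1992), 69--90.
\bibitem{DG} R.~Donagi and D.~Gaitsgory, The gerbe of Higgs bundles, {\it Transform. Groups} {\bf 7} (2002), 109--153.
\bibitem{DKV} J.J.~Duistermaat, J.A.C.~Kolk and V.S.~Varadarajan, Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups, {\it Compositio Math.} {\bf 49} (1983), 309--398.
\bibitem{JL} A.~Joseph and P.~Lamprou, Maximal Poisson commutative subalgebras for truncated parabolic subalgebras of maximal index in $\mathfrak{sl}_n$, {\it Transform. Groups} {\bf 12} (2007), 549--571.
\bibitem{JS} A.~Joseph and D.~Shafrir, Polynomiality of invariants, unimodularity and adapted pairs, {\it Transform. Groups} {\bf 15} (2010), 851--882.
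\bibitem{Ke} G.~Kempf, On the collapsing of homogeneous bundles, {\it Invent. Math.} {\bf 37} (1976), 229--239.
\bibitem{KR} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} {\bf 93} (1971), 753--809.
\bibitem{MF} A.S.~Mishchenko and A.T.~Fomenko, Euler equations on finite-dimensional Lie groups, {\it Math. USSR-Izv.} {\bf 12} (1978), 371--389.
\bibitem{MY} A.~Molev and O.~Yakimova, Quantisation and nilpotent limits of Mishchenko--Fomenko subalgebras, {\it Represent. Theory} {\bf 23} (2019); arXiv:1711.03917.
\bibitem{Mo} A.~Moreau, A remark on Mishchenko--Fomenko algebras and regular sequences, {\it Selecta Math.} {\bf 24} (2018), 2651--2657.
\bibitem{Ngo} B.C.~Ng\^o, Fibration de Hitchin et endoscopie, {\it Invent. Math.} {\bf 164} (2006), 399--453.
\bibitem{Oo} A.I.~Ooms, The Poisson center and polynomial, maximal Poisson commutative subalgebras, especially for nilpotent Lie algebras of dimension at most seven, {\it J. Algebra} {\bf 365} (2012); arXiv:1110.0363.
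\bibitem{OV} A.I.~Ooms and M.~Van den Bergh, A degree inequality for Lie algebras with a regular Poisson semi-center, {\it J. Algebra} {\bf 323} (2010), 305--322.
\bibitem{Pa} D.~Panyushev, On the coadjoint representation of $\BZ_2$-contractions of reductive Lie algebras, {\it Adv. Math.} {\bf 213} (2007), 380--404.
\bibitem{PPY} D.~Panyushev, A.~Premet and O.~Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, {\it J. Algebra} {\bf 313} (2007), 343--391.
\bibitem{PY08} D.~Panyushev and O.~Yakimova, The argument shift method and maximal commutative subalgebras of Poisson algebras, {\it Math. Res. Lett.} {\bf 15} (2008); arXiv:math/0702583.
\bibitem{PY14} D.~Panyushev and O.~Yakimova, On maximal commutative subalgebras of Poisson algebras associated with involutions of semisimple Lie algebras, {\it Bull. Sci. Math.} {\bf 138} (2014); arXiv:1312.1872.
\bibitem{PY20} D.~Panyushev and O.~Yakimova, Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties, {\it Math. Z.} {\bf 295} (2020); arXiv:1902.09221.
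\bibitem{RS} A.G.~Reyman and M.A.~Semenov-Tian-Shansky, Reduction of Hamiltonian systems, affine Lie algebras and Lax equations, {\it Invent. Math.} {\bf 54} (1979), 81--100.
\bibitem{Ta} A.A.~Tarasov, The maximality of certain commutative subalgebras in Poisson algebras of a semisimple Lie algebra, {\it Russian Math. Surveys} {\bf 57} (2002), 1013--1014.
\bibitem{Th} R.C.~Thompson, Pencils of complex and real symmetric and skew matrices, {\it Linear Algebra Appl.} {\bf 147} (1991), 323--371.
\bibitem{Ve} J.-L.~Verdier, Stratifications de Whitney et th\'eor\`eme de Bertini--Sard, {\it Invent. Math.} {\bf 36} (1976), 295--312.
\end{thebibliography}

\end{document}
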